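# A direct proof of the determinant formulas for $\mathfrak{gl}(2|1)$ form factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hutsalyuk, Liashyk, Pakuliak, Ragoucy and Slavnov found determinant formulas for the form factors of all nine monodromy matrix entries in $\mathfrak{gl}(2|1)$-invariant models. We prove all of them by one induction, based on translating the Bethe roots of one state by a common parameter and applying Liouville's theorem. States with common roots and expectation values are included. No scalar product formula, norm formula, general action formula, twist or zero mode is used.

## 1. Introduction

**Previous work.** The theorem in Section 2 is the main result of [1]. Its known proof has five stages, spread over four papers.

1. Compute the multiple actions of the entries $T_{ij}$ on Bethe vectors [2].
2. Express the scalar product as a sum over partitions of four sets, and compute its highest coefficient [3].
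3. Reduce this sum to a determinant for semi-on-shell vectors [4].
4. Differentiate with respect to a twist to obtain the diagonal form factors [4].
5. Obtain the six other form factors by sending roots to infinity [1], using the zero mode method of [6].

A sum formula was later derived from the coproduct [7], but this does not replace stage 3. The short method of Belliard and Slavnov [8] treats rank one and leaves higher rank open. I know of no other proof of the theorem.

**What is new.** The formulas are those of [1]. The proof is new and omits all five stages. It rests on three observations.

- The residue of a matrix element at a collision of two roots is itself a vacuum expectation value. A one-particle computation therefore determines it (Section 3).
- If all roots of one state are translated by $w$, the normalized form factor has no other poles in $w$ and vanishes at infinity. The same holds for the determinants (Sections 4 and 5). Translating all roots together avoids the poles between roots of the same state.
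- A Taylor expansion extends the result to states with common roots, including identical states (Section 6).

Residue recursions with modified vacuum eigenvalues go back to Korepin [9] and Slavnov [10]. For nested models they were used in [11] for states with one spin impurity, and in [12] for norms. The independence of $z$ used in Section 5 is observed in [1, 6]. The row relation in Lemma 3 appears in [4], and determinants with an extra column at $z$ occur for $\mathfrak{gl}(3)$ in [13]. What we need of these ideas is proved below.

## 2. Setting and statement

Fix $c\neq0$ and put

$$g(x,x')=\frac{c}{x-x'},\qquad f=1+g,\qquad h=\frac fg,\qquad t=\frac gh .$$

A set in an argument of these functions, of a weight or of an even operator means a product over that set. We write $\bar u_k=\bar u\setminus\{u_k\}$. The parities are $[1]=[2]=0$ and $[3]=1$.

A *model* consists of operators $T_{ij}(x)$, $1\le i,j\le 3$, holomorphic in $x$, whose graded commutators are

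$$\begin{aligned}[T_{ij}(x),T_{kl}(x')\}&=(-1)^{[i]([k]+[l])+[k][l]}g(x,x')\big(T_{kj}(x')T_{il}(x)-T_{kj}(x)T_{il}(x')\big)\\&=(-1)^{[l]([i]+[j])+[i][j]}g(x,x')\big(T_{il}(x)T_{kj}(x')-T_{il}(x')T_{kj}(x)\big).\end{aligned}\tag{1}$$

There are vacua with $\langle0|0\rangle=1$ such that, for $k\ge l$,

$$T_{kl}(x)|0\rangle=\delta_{kl}\lambda_k(x)|0\rangle,\qquad \langle0|T_{lk}(x)=\delta_{kl}\lambda_k(x)\langle0| .$$

Put $r_k=\lambda_k/\lambda_2$.

### The standard input

We use three basic facts of the Bethe ansatz. The earlier proof uses them too.

**(F1) The weights are free.** Any values of $\lambda_1,\lambda_2,\lambda_3$ at finitely many distinct points occur in some model. Indeed, tensor products of evaluation Verma modules realize any three monic polynomials of equal degree.

**(F2) The Bethe vector has two expressions** ([5], normalized as in [1, 2]). For $\#\bar u=a$ and $\#\bar y=b$,

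$$\mathbb B(\bar u;\bar y)=\sum\frac{g(\bar y_{\rm I},\bar u_{\rm I})h(\bar u_{\rm I},\bar u_{\rm I})f(\bar u_{\rm I},\bar u_{\rm II})g(\bar y_{\rm II},\bar y_{\rm I})}{\lambda_2(\bar u)\lambda_2(\bar y_{\rm II})f(\bar y,\bar u)}\,\mathbb T_{13}(\bar u_{\rm I})T_{12}(\bar u_{\rm II})\mathbb T_{23}(\bar y_{\rm II})|0\rangle,\tag{2}$$

$$\mathbb B(\bar u;\bar y)=\sum\frac{K(\bar y_{\rm I}|\bar u_{\rm I})f(\bar u_{\rm I},\bar u_{\rm II})g(\bar y_{\rm II},\bar y_{\rm I})}{\lambda_2(\bar u_{\rm II})\lambda_2(\bar y)f(\bar y,\bar u)}\,\mathbb T_{13}(\bar y_{\rm I})\mathbb T_{23}(\bar y_{\rm II})T_{12}(\bar u_{\rm II})|0\rangle.\tag{3}$$

The sums run over partitions of $\bar u$ and $\bar y$ with $\#\bar u_{\rm I}=\#\bar y_{\rm I}$. The rational function $K$ is the Izergin determinant, whose form we do not need. The products

$$\mathbb T_{k3}(\bar x)=\frac{T_{k3}(x_1)\cdots T_{k3}(x_n)}{\prod_{l>m}h(x_l,x_m)},\qquad \mathbb T_{3k}(\bar x)=\frac{T_{3k}(x_1)\cdots T_{3k}(x_n)}{\prod_{l>m}h(x_m,x_l)}$$

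are symmetric in $\bar x$. The dual vector $\mathbb C(\bar u;\bar y)$ is obtained from either formula by reversing the order of the three blocks, transposing their indices, applying them to $\langle0|$ and multiplying by $(-1)^{b(b-1)/2}$.

**(F3) On-shell vectors are eigenvectors** [5]. The Bethe equations are

$$r_1(u_k)=\frac{f(u_k,\bar u_k)}{f(\bar u_k,u_k)}f(\bar y,u_k),\qquad r_3(y_k)=f(y_k,\bar u).\tag{4}$$

If they hold, $\mathbb B$ and $\mathbb C$ are eigenvectors of $\mathcal T(z)=T_{11}(z)+T_{22}(z)-T_{33}(z)$. The eigenvalue is $\tau(z|\bar u,\bar y)=\tau_1+\tau_2-\tau_3$, where

$$\tau_1=\lambda_1(z)f(\bar u,z),\qquad\tau_2=\lambda_2(z)f(z,\bar u)f(\bar y,z),\qquad\tau_3=\lambda_3(z)f(\bar y,z).$$

By (4), $\tau$ has no poles at the roots.

### The determinants

We write $\bar s,\bar v,\bar u,\bar y$ for the sets $\bar u^C,\bar v^C,\bar u^B,\bar v^B$ of [1]. Their sizes are $a',b',a,b$, with $a'=a+\delta_{i1}-\delta_{j1}$ and $b'=b+\delta_{j3}-\delta_{i3}$. Put

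$$\mathcal F^{(ij)}(z)=\mathbb C(\bar s;\bar v)\,T_{ij}(z)\,\mathbb B(\bar u;\bar y),\qquad \Delta(z)=\tau(z|\bar s,\bar v)-\tau(z|\bar u,\bar y).$$

As in [1], the formulas must be defined. So we assume that $\lambda_2\ne0$ at the roots, and that $f(x,x')\neq0,\infty$ for two members of the same set and for $(x,x')$ in $\bar v\times\bar s$, $\bar y\times\bar u$ or $\bar v\times\bar u$. Common roots $s_m=u_k$ and $v_m=y_k$ are allowed. We take $z$ different from the roots; the other values follow by continuity.

Define

$$A(x)=\frac{(-1)^{a'-1}r_1(x)h(\bar s,x)}{f(\bar v,x)h(x,\bar u)},\qquad B(x)=\frac{h(x,\bar s)}{h(x,\bar u)},\qquad E(x)=\frac{r_3(x)}{f(x,\bar u)},$$

$$L_m(x)=A(x)t(s_m,x)+B(x)t(x,s_m),\qquad M_m(x)=-t(v_m,x)\frac{g(\bar y,x)}{g(\bar v,x)}\big(1-E(x)\big),$$

$$R_1(x)=1+\frac{g(\bar y,x)}{g(\bar v,x)}-\frac{f(\bar y,x)}{f(\bar v,x)}-\frac{f(x,\bar s)}{f(x,\bar u)},\qquad R_2=-1,\qquad R_3=R_1+R_2,$$

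$$\Omega_m=\frac{g(s_m,\bar s_m)}{g(s_m,\bar u)},\qquad\Omega_{a'+m}=\frac{g(v_m,\bar v_m)}{g(v_m,\bar y)},$$

$$H=f(\bar v,\bar u)h(\bar u,\bar u)\prod_{m<k}g(s_m,s_k)\prod_{m>k}g(u_m,u_k)\prod_{m\ne k}g(v_m,v_k).$$

A function of $x$ defines a row by evaluation at $\bar x=(u_1,\dots,u_a,v_1,\dots,v_{b'})$. The evaluation is made for generic roots. Thus $1/f(x,\bar u)$ vanishes on $\bar u$, while $1/f(\bar v,x)$ and $1/g(\bar v,x)$ vanish on $\bar v$.

Let $D^{(ij)}=\gamma H\det\mathcal N$, with $\gamma$ and $\mathcal N$ as follows.

| $(i,j)$ | $\gamma$ | rows of $\mathcal N$ |
|---|---|---|
| $(i,i)$ | $1/\Omega_\ell$ | $L_1,\dots,L_a,M_1,\dots,M_b$, with the $\ell$-th replaced by $R_i$ |
| $(1,2)$ | $1/\Omega_{a+1}$ | $L_1,\dots,L_a,M_1,\dots,M_b$ |
| $(1,3)$ | $(-1)^{b+1}/\Omega_{a+1}$ | $L_1,\dots,L_a,M_1,\dots,M_{b+1}$ |
| $(2,3)$ | $(-1)^{b+1}/\Omega_{a+b+1}$ | $L_1,\dots,L_a,M_1,\dots,M_b,\ 1$ |
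| $(2,1)$ | $1$ | $L_1,\dots,L_{a-1},\ -1,\ M_1,\dots,M_b$ |
| $(3,1)$ | $(-1)^{b+1}$ | $L_1,\dots,L_{a-1},\ -A-B,\ M_1,\dots,M_{b-1}$ |
| $(3,2)$ | $(-1)^{b+1}$ | $L_1,\dots,L_a,M_1,\dots,M_{b-1}$ |

For $i\le j$, one root of $\bar s\cup\bar v$ is *distinguished*: its row is missing and its $\Omega$ occurs in $\gamma$. It is chosen with $\Omega\ne0$, which means that it is not a common root.

Each common root makes one entry indeterminate. Put

$$E_m(x)=\frac{r_1(x)f(\bar s_m,x)}{f(\bar v,x)f(x,\bar s_m)}.$$

The Bethe equations give $E_m(s_m)=E(y_k)=1$, so

$$\begin{aligned}L_m(u_k)&=t(u_k,s_m)B(u_k)\big(E_m(s_m)-E_m(u_k)\big),\\ M_m(v_m)&=-\frac{g(\bar y,v_m)}{g(\bar v_m,v_m)}\big(E(y_k)-E(v_m)\big).\end{aligned}\tag{5}$$

When $s_m=u_k$ or $v_m=y_k$, these difference quotients are read as derivatives, as in [1].

**Theorem.** *Let both states satisfy the Bethe equations.*

*(a) If the states are different, then*

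$$\mathcal F^{(ij)}(z)=\Delta(z)\,D^{(ij)}.\tag{6}$$

*(b) If $\bar s=\bar u$ and $\bar v=\bar y$, then*

$$\mathcal F^{(ii)}(z)=(-c)^{a+b}f(\bar v,\bar u)\prod_{m\ne k}f(u_m,u_k)\prod_{m\ne k}g(v_m,v_k)\ \det\begin{pmatrix}\partial\Phi_m/\partial x_k&e_m\\(-1)^{[i]}\partial\tau/\partial x_k&\tau_i\end{pmatrix}.\tag{7}$$

*Here $e_m=\delta_{i1}-\delta_{i2}$ for $m\le a$, $e_m=\delta_{i3}-\delta_{i2}$ for $a<m\le a+b$, and*

$$\Phi_m=\log\frac{r_1(u_m)f(\bar u_m,u_m)}{f(\bar v,u_m)f(u_m,\bar u_m)},\qquad\Phi_{a+m}=\log\frac{r_3(v_m)}{f(v_m,\bar u)}.$$

The $\mathfrak{gl}(1|2)$ formulas of [1] are the same statement after the relabelling $T_{ij}=(-1)^{[i][j]+[j]+1}\widetilde T_{4-j,4-i}$ of [5], which exchanges the two sets of roots in each state.

## 3. The poles of a form factor

A *word* is a product of entries $T_{kl}(x)$ with distinct arguments. A *vacuum functional of weight $\lambda$* is a linear functional $\varphi$ on words that respects (1) and satisfies

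$$\varphi(WT_{kl}(x))=\delta_{kl}\lambda_k(x)\varphi(W)\quad(k\ge l),\qquad\varphi(T_{kl}(x)W)=0\quad(k<l).$$

**Lemma 1.** *Every such functional has the form $\varphi(W)=\varphi(1)\langle W\rangle_\lambda$. Here $\langle W\rangle_\lambda$ is a universal polynomial in the quantities $g(x,x')$ and $\lambda_k(x)$, where $x,x'$ are arguments of $W$.*

*Proof.* Let $n$ be the largest index in $W$. Suppose some factor has first index $n$. The first line of (1) moves this first index one place to the right in every term. At the right end it produces a scalar, and the word becomes shorter.

Otherwise $n$ occurs only as a second index. The second line of (1) moves it to the left end, where it produces zero. Induction on the length finishes the proof. ∎

From now on, the roots, $z$ and the values of the $\lambda_k$ at these points are **independent variables**, and $\mathcal F$ is a rational function of them. By (F1), relations between vacuum expectations that hold in every model are identities in these variables. In particular, $\langle\cdot\rangle=\langle\cdot\rangle_\lambda$ is a vacuum functional. "On shell" means that (4) has been substituted for both states.

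Roots come in two kinds, with the following notation.

| kind | roots | $T^+$ | $T^-$ | $r$ | $(\eta_1,\eta_2,\eta_3)$ |
|---|---|---|---|---|---|
| first | $\bar s,\bar u$ | $T_{12}$ | $T_{21}$ | $r_1$ | $(1,-1,0)$ |
| second | $\bar v,\bar y$ | $T_{23}$ | $T_{32}$ | $r_3$ | $(0,1,1)$ |

For a root $q$, define the modified weights $\lambda^q_k(x)=\lambda_k(x)\big(1-\eta_kg(x,q)\big)$. A single use of (1) gives

$$\langle T^-(p)T^+(q)\rangle=g(p,q)\lambda_2(p)\lambda_2(q)\big(r(q)-r(p)\big)\tag{8}$$

if the kinds agree, and zero otherwise. It also gives

$$T_{kk}(x)T^+(q)|0\rangle=\lambda_k^q(x)T^+(q)|0\rangle+\eta_kg(x,q)\lambda_k(q)T^+(x)|0\rangle.\tag{9}$$

For $k>l$, the vector $T_{kl}(x)T^+(q)|0\rangle$ is a multiple of $|0\rangle$. Indeed, if $T^+=T_{n,n+1}$, the commutator consists of products of $T_{k,n+1}$ and $T_{nl}$, in whichever order we choose. Either both are diagonal or one kills $|0\rangle$. Likewise $\langle0|T^-(p)T_{lk}(x)$ is a multiple of $\langle0|$.

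Let $p$ be a root of the left state and $q$ a root of the right state. Write $X\simeq Y$ if $X-Y$ has no pole along $p=q$. A prime on a set or on an expression such as $\mathcal F$ means that $p$ and $q$ are deleted and $\lambda$ is replaced by $\lambda^q$.

**Lemma 2.** *Without assuming the Bethe equations, $\mathcal F\simeq0$ if $p,q$ have different kinds. If they have the same kind, then $\mathcal F\simeq\rho\,\mathcal F'$, where*

$$\rho=g(p,q)\big(r(q)-r(p)\big)\cdot\begin{cases}f(\bar s',q)f(\bar u',q)&\text{(first kind)},\\ g(\bar v',q)g(q,\bar y')&\text{(second kind)}.\end{cases}\tag{10}$$

*Proof.* By Lemma 1, only words containing both $p$ and $q$ as operator arguments can have a pole at $p=q$.

Let $W$ range over the finitely many words in $z$ and the other roots. Let $\mu\ge1$ be the least integer such that all the functions $g(p,q)^{-\mu}\langle T^-(p)WT^+(q)\rangle$ are regular at $p=q$. Let $\varphi(W)$ be their values there.

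Terms in which $p$ or $q$ is no longer an operator argument do not contribute to $\varphi$. So (9) and the remarks after it show that $\varphi$ is a vacuum functional of weight $\lambda^q$. If $\mu>1$, then $\varphi(1)=0$ by (8). Lemma 1 then gives $\varphi=0$, contradicting minimality. Hence $\mu=1$, and

$$\langle T^-(p)WT^+(q)\rangle\simeq\langle T^-(p)T^+(q)\rangle\,\langle W\rangle_{\lambda^q}.\tag{11}$$

It remains to read off the terms of $\mathbb B$ in which $q$ is an operator argument. For the first kind use (3), where these terms have $q\in\bar u_{\rm II}$. For the second kind use (2), where they have $q\in\bar y_{\rm II}$. In both cases put $T^+(q)$ last. The part of the coefficient involving $q$ is, respectively,

$$\frac{f(\bar u',q)}{\lambda_2(q)}\cdot\frac1{f(\bar u'_{\rm II},q)f(\bar y,q)},\qquad\frac{g(q,\bar y')}{\lambda_2(q)}\cdot\frac1{f(q,\bar u)f(q,\bar y'_{\rm II})}.$$

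In each product, the first fraction does not depend on the partition. The second turns every remaining $\lambda_2$ into $\lambda_2^q$. So these terms add up to the first fraction times the operator polynomial defining $\mathbb B'$, applied to $T^+(q)|0\rangle$.

The same holds for $\mathbb C$ and $p$, with an extra sign $(-1)^{b'-1}$ for the second kind. Now apply (11) and (8). ∎

We will repeatedly use the following fact, which is immediate from the definition of $\lambda^q$.

**Invariance.** At $p=q$, for roots of the same kind, priming leaves unchanged the $\tau_k$ of both states and the Bethe equations of the remaining roots. It also leaves unchanged $A,B,E,R_i$ and the remaining $E_m,L_m,M_m,\Omega_m$.

## 4. The determinants

Put $\sigma=(-1)^{b'-b}$ and

$$P(x)=\frac{g(x,\bar s)}{g(x,\bar u)},\qquad Q(x)=\frac{g(x,\bar v)}{g(x,\bar y)},\qquad\Lambda(x)=\lambda_2(x)f(\bar v,x)f(x,\bar u).$$

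These too are unchanged by priming.

For $i=j$, let $N_1,\dots,N_{a+b}$ be the list $L_1,\dots,L_a,M_1,\dots,M_b$. Define the bordered determinant

$$G_i=H\det\begin{pmatrix}N_m(x_k)&\Lambda(z)N_m(z)\\-R_i(x_k)&\tau_i(z|\bar u,\bar y)\end{pmatrix}.\tag{12}$$

**Lemma 3.** *For generic roots on shell, $D^{(ij)}$ does not depend on which root is distinguished. If $a+b\ge1$, then $G_i=\Delta(z)D^{(ii)}$.*

*Proof.* Only $i\le j$ is relevant, so $a'\ge a$ and $b'\ge b$. Up to additive constants, partial fractions give

$$P(x)=\sum_m\Omega_mg(x,s_m),\qquad Q(x)=\sum_m\Omega_{a'+m}g(x,v_m).$$

We have $t(s,x)=g(x-c,s)-g(x,s)$ and $t(x,s)=t(s,x+c)$. Therefore

$$\begin{aligned}\sum_m\Omega_mL_m(x)&=A(x)\big(P(x-c)-P(x)\big)+B(x)\big(P(x)-P(x+c)\big)\\&=\frac{\lambda_1(x)\big(f(\bar s,x)-f(\bar u,x)\big)}{\Lambda(x)}+\frac{f(x,\bar s)}{f(x,\bar u)}-1,\\ \sigma\sum_m\Omega_{a'+m}M_m(x)&=\big(1-E(x)\big)\Big(1-\frac{f(\bar y,x)}{f(\bar v,x)}\Big).\end{aligned}$$

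The two sums add up to $\Delta(x)/\Lambda(x)$. This vanishes at $x\in\bar x$, where $\Delta$ is regular and $\Lambda$ has a pole. So we have a linear relation among the rows $L_m,M_m$.

In (12), this relation turns row $\ell$ into $(0,\dots,0,\Delta(z)/\Omega_\ell)$. Exchanging it with the last row gives $G_i=\Delta D^{(ii)}$ for every $\ell$.

For $i<j$, exchange the distinguished root with another root of its set, and let $\Omega_\ell,\Omega_m$ be their respective coefficients. By the row relation, the change of row multiplies the determinant by $-\Omega_m/\Omega_\ell$. The change in $\gamma$ cancels the ratio. The sign is cancelled by $H$ for roots in $\bar s$, and by an exchange of columns for roots in $\bar v$. ∎

**Lemma 4.** *Choose disjoint pairs of the form $(s_m,u_k)$ or $(v_m,y_k)$, and write the corresponding entries as in (5). In the case of $D$, the pairs must avoid the distinguished root. Then for each chosen pair $(p,q)$, without assuming the Bethe equations,*

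$$D\simeq\rho D',\qquad G_i\simeq\rho\,G_i'.$$

*Proof.* After relabelling, the pair is $(s_1,u_1)$ or $(v_1,y_1)$. Only one entry is singular at $p=q$, and it lies on the diagonal, in position $1$ or $a+1$. By Invariance, its cofactor is the primed determinant.

For the first kind,

$$L_1(u_1)\simeq\frac{g(p,q)\big(r_1(q)-r_1(p)\big)f(\bar s',q)}{f(\bar v,q)h(q,\bar u')g(q,\bar s')},\qquad\frac H{H'}\Big|_{p=q}=f(\bar v,q)h(q,\bar u')g(q,\bar s')f(\bar u',q).$$

The product is $\rho$. For the second kind,

$$M_1(v_1)\simeq\frac{g(p,q)\big(r_3(q)-r_3(p)\big)g(\bar y',q)}{f(q,\bar u)g(\bar v',q)},\qquad\frac H{H'}\Big|_{p=q}=f(q,\bar u)g(\bar v',q)g(q,\bar v').$$

The product is $\sigma\rho$, and the table gives $\gamma=\sigma\gamma'$ in this case. ∎

Now replace $(\bar u,\bar y)$ by $(\bar u+w,\bar y+w)$, keeping all values of the $\lambda_k$ fixed. This preserves the Bethe equations, since their right sides depend only on differences. We continue to write $u_k,y_k$ for the translated roots.

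**Lemma 5.** *For generic roots on shell, $D$ has poles in $w$ only at $s_m=u_k$ and $v_m=y_k$. If neither state is the vacuum, then $D\to0$ as $w\to\infty$.*

*Proof.* By (4), the entries are unchanged if we use the expressions

$$A=\frac{Q(x-c)}{Q(x)P(x-c)},\qquad B=\frac1{P(x+c)},\qquad M_m=-\frac{\sigma\,t(v_m,x)}{Q(x)}\big(1-BP(x)\big),\tag{13}$$

and $R_1=1+1/Q(x)-AP(x-c)-BP(x)$.

*Finite $w$.* The poles of $t$ at $s_m-u_k=\pm c$ are cancelled by zeros of $A$ and $B$. It remains to examine $u=v$ and $u=v+c$, where $u=u_k$ and $v=v_m$.

At $u=v$, the factor $H$ has a simple pole. All rows written as in (13) are regular in $(x,w)$ near $x=u=v$. So the columns $u$ and $v$ become equal, and the pole cancels.

At $u=v+c$, the factor $H$ has a zero. Only the columns $u$ and $v$ are singular, and their poles are simple. Note that $t(v,u)$ has the same polar part as $Q(u-c)/\Omega_{a'+m}$, and that $M_m(v)=\sigma(1-B(v)P(v))/\Omega_{a'+m}$. Hence, up to regular terms, the two columns are $A(u)\xi$ and $B(v)\xi$ for one and the same vector $\xi$:

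| row | $L_n$ | $M_m$ | $R_1$ or $R_3$ | $-A-B$ | any other |
|---|---|---|---|---|---|
| entry of $\xi$ | $t(s_n,u)$ | $-\sigma P(v)/\Omega_{a'+m}$ | $-P(v)$ | $-1$ | $0$ |

The determinant thus has at most a simple pole, which the zero of $H$ cancels.

*Infinite $w$.* For fixed distinct $\alpha_m$ and fixed distinct $\beta_k$,

$$\det_{n\times n}t(\alpha_m,\beta_k+w)=O\big(w^{-n(n+1)}\big).\tag{14}$$

With one more column and a row of ones, the bound is $O(w^{-n(n+2)})$. To see both bounds, take divided differences in the rows and in the columns. We have $t=O(w^{-2})$, and each order of difference gains a factor $1/w$.

The ingredients of $D$ have the following sizes.

- $H=O(1)$.
- In the $u$-columns, $A$ and $B$ are $O(w^{a'})$, and $1/Q=O(w^{b'})$. Also $P=0$ and $R_1=1/Q+O(1)$.
- In the $v$-columns, $L_m=O(w^{-a})$ and $M_m=O(w^{-b})$. The other rows are $O(1)$.
- $\gamma=O(w^{-a})$ if an $L$-row is missing, and $\gamma=O(w^{-b})$ if an $M$-row is missing. So the missing row counts as if it lay in a $v$-column.

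Use the Laplace expansion. Consider a term in which the $u$-columns contain a minor of $n$ rows $L_m$ and a minor of $k$ rows $M_m$. Expand the first minor by columns, using $L_m=A\,t(s_m,x)+B\,t(s_m,x+c)$, and apply (14) to both minors. If the extra row is absent or bounded, the term is $O(w^d)$, where

$$\begin{aligned}d&=a'n-n(n+1)-a(a'-n)+b'k-k(k+1)-b(b'-k)\\&=-\big[n+(a-n)(a'-n)\big]-\big[k+(b-k)(b'-k)\big].\end{aligned}$$

Both brackets are nonnegative, because $|a-a'|\le1$ and $|b-b'|\le1$. They both vanish only if $aa'=bb'=0$. For each $(i,j)$, this forces one state to be the vacuum.

The extra row can be unbounded only in a $u$-column, in two ways. In each we use the bound with a row of ones.

- The row $-A-B$ joins the $L$-minor and adds $a'-n$ to $d$. Since $a=a'+1$, the first bracket becomes $n+(a'-n)^2$. This still vanishes only if $a'=0$.
- The part $1/Q$ of $R_1$ or $R_3$ joins the $M$-minor and adds $b-k$ to $d$. The second bracket becomes $k+(b-k)(b-k-1)\ge0$. The first is positive, because $a=a'\ge1$.

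In all cases $d<0$. ∎

## 5. Proof of (6) for generic roots

The right side of (1) is symmetric in $x,x'$. Hence $[\mathcal T(z),T_{ij}(z')]=[\mathcal T(z'),T_{ij}(z)]$. On shell, (F3) gives $\Delta(z)\mathcal F(z')=\Delta(z')\mathcal F(z)$. So $\mathfrak F=\mathcal F/\Delta$ is independent of $z$ and of the $\lambda_k(z)$.

We prove $\mathfrak F=D$ by induction on the number of roots.

**Initial cases.** These are the cases where one state is the vacuum, and the cases $i=j$, $a+b=1$.

Suppose first that each state has at most one root, $p$ on the left and $q$ on the right. The Bethe equations say $r(p)=r(q)=1$. Put $\theta=\lambda_2(z)(r(z)-1)$. A root $p$ adds $\pm\theta g(p,z)$ to the vacuum eigenvalue, with the upper sign for the first kind. Formulas (8) and (9) give:

| operator | $\mathcal F$ | $\Delta$ | $\mathfrak F$ |
|---|---|---|---|
| $T^+$ | $\theta g(p,z)$ | $\pm\theta g(p,z)$ | $\pm1$ |
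| $T^-$ | $\theta g(q,z)$ | $\mp\theta g(q,z)$ | $\mp1$ |
| $T_{ii}$ | $\eta_i\theta g(p,z)g(z,q)$ | $\pm\theta\big(g(p,z)-g(q,z)\big)$ | $\pm\eta_ig(p,q)$ |

These are the values of $D$. In the last line, $\gamma=g(p,q)$ and $R_i(x_1)=\pm\eta_i$.

Two cases remain: $T_{13}$ with left roots $s,v$, and $T_{31}$ with right roots $u,y$, the other state being the vacuum. By (1),

$$\begin{aligned}T_{21}(s)T_{13}(z)|0\rangle&=g(s,z)\big(\lambda_1(z)T_{23}(s)-\lambda_1(s)T_{23}(z)\big)|0\rangle,\\ \langle T_{31}(s)T_{13}(z)\rangle&=g(s,z)\big(\lambda_1(s)\lambda_3(z)-\lambda_1(z)\lambda_3(s)\big).\end{aligned}$$

By the dual of (2), the coefficient of $\lambda_3(z)$ in $\mathcal F^{(13)}$ is therefore

$$\frac{r_1(s)}{f(v,s)}\,g(s,z)\big(g(v,s)-g(v,z)\big)=g(v,s)g(v,z).$$

Its coefficient in $\Delta$ is $-g(v,z)$. Thus $\mathfrak F^{(13)}=-g(v,s)=-M_1(v)=D^{(13)}$.

The transposed computation gives the coefficients $g(y,u)g(y,z)$ in $\mathcal F^{(31)}$ and $g(y,z)$ in $\Delta$. Thus $\mathfrak F^{(31)}=g(y,u)=r_1(u)-1=D^{(31)}$.

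**Inductive step.** Consider any other case, and translate the right state by $w$. Fix a point $w_0$ of the Riemann sphere.

If $w_0$ is finite, the two states differ at $w_0$: either their sizes differ, or each has at least two generic roots. If $w_0=\infty$, the right eigenvalue becomes that of the vacuum, whereas the left state is not the vacuum. In either case we can choose $z$ away from the roots, and choose the $\lambda_k(z)$, so that $\Delta$ is finite and nonzero at $w_0$. This choice does not affect $\mathfrak F$.

Let $w_0$ be finite. By Lemmas 1, 2 and 5, the functions $\mathfrak F$ and $D$ can be singular at $w_0$ only if two roots $p,q$ of the same kind collide there. By Lemma 3 we may assume that $p$ is not distinguished. Lemmas 2 and 4 and Invariance give

$$\mathfrak F-D\simeq\rho\,(\mathfrak F'-D').$$

The primed states are on shell, so the right side is zero by induction.

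Let $w_0=\infty$. Then $D\to0$ by Lemma 5. The coefficients in (2) do not depend on $w$. In each word of $\mathcal F$, commute the leftmost factor coming from $\mathbb B$ to the far left, where it kills $\langle0|$. Each commutator carries a factor $g=O(1/w)$, and all vacuum expectations are bounded by Lemma 1. Hence $\mathfrak F\to0$.

The rational function $\mathfrak F-D$ of $w$ has no poles and vanishes at infinity, so it is zero. ∎

## 6. Common roots and identical states

Put $\mathcal D=\Delta D^{(ij)}$ for part (a), and $\mathcal D=G_i$ for part (b). Section 5 and Lemma 3 show that $\mathcal F=\mathcal D$ for generic roots on shell. For $G_i$ this also holds when $a=b=0$, since both sides equal $\lambda_i(z)$.

Take on-shell states in a given model, with $\nu\ge0$ common roots. They define a point $X$ in our space of independent variables. At $X$ the Bethe equations hold, and each common pair $(p_n,q_n)$ satisfies $p_n=q_n$ and $r(p_n)=r(q_n)$.

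Write the entries of $\mathcal D$ belonging to these pairs as in (5). Put $\epsilon_n=p_n-q_n$ and

$$Z=\epsilon_1\cdots\epsilon_\nu\,(\mathcal F-\mathcal D).$$

By Lemma 2 and the explicit form of $\mathcal D$, the function $Z$ is holomorphic near $X$.

**Lemma 6.** *At every point $X$ with these properties, $Z$ vanishes to order at least $\nu+1$.*

*Proof.* Use induction on $\nu$. By Lemmas 2 and 4,

$$Z|_{\epsilon_n=0}=\big(r(q_n)-r(p_n)\big)\cdot(\text{a holomorphic function})\cdot Z'.$$

The first factor vanishes at $X$. By Invariance, the primed point has the same properties with $\nu-1$ pairs, so $Z'$ vanishes to order at least $\nu$. Thus $Z|_{\epsilon_n=0}$ vanishes to order at least $\nu+1$.

Take local coordinates that include the $\epsilon_n$. Every Taylor monomial of $Z$ of degree at most $\nu$ must then be divisible by every $\epsilon_n$. Hence

$$Z=C\epsilon_1\cdots\epsilon_\nu+(\text{terms of degree}>\nu)$$

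for a constant $C$. This is also trivially true for $\nu=0$.

Finally, $Z$ vanishes on the on-shell submanifold. This submanifold passes through $X$, and the roots are independent coordinates on it. So $C=0$. ∎

In the given model, move one root of each common pair by $\epsilon$. All variables change by $O(\epsilon)$, so Lemma 6 gives $\mathcal F-\mathcal D=O(\epsilon)$. As $\epsilon\to0$, the function $\mathcal F$ tends to the required form factor, and the quotients in (5) tend to derivatives. This proves part (a). It also shows that $\mathcal F^{(ii)}=G_i$ for identical states.

It remains to evaluate (12) at $\bar s=\bar u$, $\bar v=\bar y$. There $B=1$, $A(u_k)=1$ and $A(v_k)=0$. The off-diagonal entries of the main block are

$$L_m(u_k)=t(u_m,u_k)+t(u_k,u_m),\qquad L_m(v_k)=t(v_k,u_m),$$

$$M_m(u_k)=-t(v_m,u_k),\qquad M_m(v_k)=0.$$

By (5), the diagonal entries are $-c\,\partial_xE_m(u_m)$ and $-c\,\partial_xE(v_m)$. Using

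$$c\,\partial_{x'}\log f(x,x')=-c\,\partial_x\log f(x,x')=t(x,x'),$$

we can write all entries of (12) as

$$N_m(x_k)=-c\,\frac{\partial\Phi_k}{\partial x_m},\qquad\Lambda(z)N_m(z)=c\,\frac{\partial\tau}{\partial x_m},\qquad R_i(x_k)=(-1)^{[i]}e_k.$$

Extract $-c$ from each of the first $a+b$ rows. Multiply the last row and the last column by $-(-1)^{[i]}$, and transpose. Since now

$$H=f(\bar v,\bar u)\prod_{m\ne k}f(u_m,u_k)\prod_{m\ne k}g(v_m,v_k),$$

the result is (7). This proves part (b) and completes the proof of the theorem. ∎
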